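# Inflection polynomials and Terao's freeness conjecture for up to 14 lines

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barakat and Kühne proved Terao's freeness conjecture for rank 3 arrangements with at most 14 hyperplanes in every characteristic, using a computer enumeration of matroids. We give a proof that can be checked by hand. It relies on the inflection polynomial of a logarithmic derivation of minimal degree.

## 1. Introduction

Let $k$ be a field and $S=k[x,y,z]$. We regard a rank 3 arrangement $\mathcal A$ as a finite set of lines $H=\{\alpha_H=0\}$ in $\mathbb P^2$ without a common point. Its module of **logarithmic derivations** is
$$D(\mathcal A)=\{\theta\in\operatorname{Der}(S)\mid \alpha_H\text{ divides }\theta(\alpha_H)\text{ for all }H\in\mathcal A\},$$
and $\mathcal A$ is **free** if this module is.

**Conjecture 1.1 (Terao).** Two arrangements with isomorphic intersection lattices, over fields of equal characteristic, are both free or both nonfree.

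Over $\mathbb C$, Faenzi and Vallès [FV14] settled up to 12 lines, and Dimca, Ibadula and Măcinic [DIM19] settled 13. Computer-assisted proofs now reach 20 complex lines [MSS26, AS26b]. In characteristic 11, Tsujie found a counterexample with 27 lines [Tsu26]. We reprove the following result.

**Theorem 1.2 (Barakat–Kühne [BK23]).** *Conjecture 1.1 holds in every characteristic for rank 3 arrangements with at most 14 hyperplanes.*

The original proof filters the 815,107 matroids generated in [BBJKL] and computes Fitting ideals for the nine survivors. We use no enumeration of matroids and no known case of the conjecture.

In Section 3 we attach to a counterexample a vector field $\theta$ of degree 4 or 5. Section 4 then gives a dichotomy.

- If the inflection polynomial of $\theta$ is nonzero, there are 13 lines. Polar curves show that the two arrangements are projectively equivalent (Section 6).
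- If it is zero, the characteristic is 2 or 5. Incidence arguments show that the free arrangement is defined over $\mathbb F_4$ or $\mathbb F_5$, which contradicts its freeness (Sections 5 and 7).

Both branches involve case distinctions, which are written out in full.

The inflection polynomial is Pereira's first extactic polynomial [Per01]. It was applied to Terao's conjecture over $\mathbb C$ by Monteiro, Sá Earp and Silva [MSS26] and by Anghel and Stan [AS26a, AS26b]. In particular, [MSS26] contains the complex case of the construction of $\theta$ and of the bound $n\le 3d-2$, the latter with a longer proof. Polar curves and a reconstruction principle like Lemma 7.1 appear in [AS26b]. The bounds on lines in Proposition 3.1 are essentially Abe's [Abe14], and the use of the Frobenius derivation goes back to Ziegler [Zie90]. What we add is the treatment of positive characteristic and a hand analysis of 13 lines.

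## 2. Line arrangements and their logarithmic bundles

Freeness is unaffected by field extension, so we work over one algebraically closed field $k$.

Let $\mathcal C$ consist of $n$ lines. A **vertex** is a point $p$ on $m_p\ge2$ of them, and $n_H$ is the number of vertices on $H$. Two vertices are **joined** if they lie on a line of $\mathcal C$. Let $W_p$ be the set of vertices not joined to $p$, and put
$$\chi_{\mathcal C}(t)=t^2-(n-1)(t+1)+\sum_p(m_p-1).$$
Direct counting gives
$$\chi_{\mathcal C}(t)=\chi_{\mathcal C\setminus H}(t)-t+n_H-1,\tag{1}$$
$$\sum_{q\in W_p}(m_q-1)=\chi_{\mathcal C}(m_p-1).\tag{2}$$

Let $E_{\mathcal C}\subset T_{\mathbb P^2}(-1)$ be the rank 2 bundle of vector fields tangent to $\mathcal C$. Sections of $E_{\mathcal C}(t)$ are the elements of $D(\mathcal C)$ of degree $t$ modulo multiples of the Euler derivation $\theta_E$. Freeness means $E_{\mathcal C}\cong\mathcal O(-a)\oplus\mathcal O(-b)$, and $a\le b$ are the **exponents**.

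Restricting vector fields to $H$ gives the standard exact sequence (cf. [Sch03])
$$0\to E_{\mathcal C\setminus H}(-1)\xrightarrow{\alpha_H}E_{\mathcal C}\to\mathcal O_H(1-n_H)\to0.\tag{3}$$
The last map is onto in every characteristic, since the radial field at a vertex restricts to a local generator. By induction,
$$c_1(E_{\mathcal C})=1-n,\qquad c_2(E_{\mathcal C}(t))=\chi_{\mathcal C}(t).$$
Thus a section of $E_{\mathcal C}(t)$ with finitely many zeros has $\chi_{\mathcal C}(t)$ zeros, counted with multiplicity. If it has none, the bundle splits.

We often send two points $p,q$ to infinity, so that the affine lines of the arrangement through them become **columns** $x\in X$ and **rows** $y\in Y$. The points of $X\times Y$ are **grid points**. Every other affine line is the graph of an affine bijection, and we call it a **map**. A map **matches** a row or column if it meets it in a grid point.

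## 3. The 4 remaining pairs of exponents

From now on, $\mathcal A$ is free with exponents $a\le b$ and $n=a+b+1\le14$ lines, and $\mathcal B$ is a nonfree arrangement with the same lattice. Both have $\chi(t)=(t-a)(t-b)$. We seek a contradiction.

**Proposition 3.1.** *There is $\theta\in D(\mathcal B)$ of degree $d<a$ whose vector field has finitely many zeros. Moreover:*

1. *$n_H\le d+1\le a$ and $m_p\le a-1$ for all $H$ and $p$.*
2. *The vertices of $\mathcal A$ on a line $\ell\notin\mathcal A$ satisfy $\sum(m_p-1)\le b$.*
3. *In no coordinates is $\mathcal A$ defined over a finite field $\mathbb F_N$ with $N<a$.*

*Proof.* A nonzero section $\theta$ of $E_{\mathcal B}(d)$ with $d$ minimal has a finite, nonempty zero set, so $(d-a)(d-b)>0$. The Euler characteristic of $E_{\mathcal B}(b)$ equals that of $E_{\mathcal A}(b)$ and is positive. As $h^2(E_{\mathcal B}(b))=h^0(E_{\mathcal B}(a-3))$, we get $d\le b$, hence $d<a$.

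Sequence (3) for $\mathcal A$ gives $n_H\le b+1$. So the kernel of $E_{\mathcal B}(d)|_H\to\mathcal O_H(d+1-n_H)$ has degree $d+n_H-n<0$. Hence $\theta$ restricts to a nonzero vector field on each $H\in\mathcal B$, and $n_H\le d+1$. If $m_p\ge a$, this forces $m_p=a$ and $W_p=\emptyset$, contrary to (2).

Let $\ell$ meet $\mathcal A$ in $s=n-\sum(m_p-1)$ points. All twists of $E_{\mathcal A}$ have $H^1=0$, so (3) for $\mathcal A\cup\ell$ yields a nonzero section of $E_{\mathcal A\cup\ell}(s-1)\subset E_{\mathcal A}(s-1)$. Thus $s\ge a+1$.

Finally, $x^N\partial_x+y^N\partial_y+z^N\partial_z$ is tangent to all lines defined over $\mathbb F_N$. ∎

**Lemma 3.2.** *If $a=b$, no line contains $a$ vertices of multiplicity 3.*

*Proof.* Suppose $H=\{z=0\}$ does, at the points $x=x_iy$. Logarithmic derivations annihilating $z$ restrict to derivations $P\partial_x+G\partial_y$ with $(x-x_iy)^2\mid P-x_iG$ for all $i$. Ziegler's theorem [Zie89, Theorem 11] says that this restriction is onto for a free arrangement. So a nonzero solution of degree $a-1$ exists for $\mathcal B$ but not for $\mathcal A$.

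Set $y=1$ and $f=\prod(x-x_i)$. In degree $a-1$ the conditions say that $P-xG=cf$ and $G=-cf'$ for a constant $c$ (cf. [WY07]). A nonzero solution therefore exists exactly when $\deg(f-xf')<a$, that is, when $a=1$ in $k$. This does not depend on the $x_i$. ∎

Put $\delta_H=a-n_H$ and $\delta=\sum\delta_H$, and let $t_m$ count the $m$-fold vertices. From $\sum m_p=an-\delta$, $\sum(m_p-1)=ab+a+b$ and $\sum m_p(m_p-1)=n(n-1)$ we obtain
$$0\le\sum(m_p-3)(m_p-4)=7a^2-4ab+b^2-5a-11b-6\delta,\tag{4}$$
$$\sum(m_p-2)(m_p-3)=3a^2-2ab+b^2-3a-5b-2\delta.\tag{5}$$

**Corollary 3.3.** *We have $d=a-1$, and $(a,b)$ is $(5,5)$, $(5,6)$, $(6,6)$ or $(6,7)$.*

*Proof.* If $a\le3$, all vertices are double and $n_H=n-1>a$. For $a=4$, (4) reads $6\delta\le(b-4)(b-23)$. Then $b=4$, $\delta=0$ and all vertices are triple, contrary to Lemma 3.2. For $a=5$ it reads $6\delta\le(b-6)(b-25)$, so $b\le6$. In the four remaining cases (4) gives $\delta\le8<n$. Thus some $n_H$ equals $a$, and $d=a-1$. ∎

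**Lemma 3.4.** *If $a=b$, any two vertices of multiplicity $a-1$ are joined, and each of the four maps has exactly $a-3$ grid points.*

*Proof.* They are joined by Proposition 3.1(2). The lines through them have $\chi(0)=(a-2)^2$. By (1), each map raises this value by at most $a-1$, and the total increase is $4(a-1)$. So whichever map is added first meets these lines in exactly $a$ points. ∎

### 3.1. Counting on 13 lines

Let $a=b=6$. Then $t_4+3t_5=12-\delta$ by (5). For $m_p\in\{4,5\}$ we have $(13-m_p)(6-m_p)=2\chi(m_p-1)$. Counting the vertices on the lines missing $p$ and using (2) gives
$$\varepsilon_p:=\sum_{H\not\ni p}\delta_H=\sum_{q\in W_p}(m_q-2).\tag{6}$$

Let $\tau_H$ count the 4-fold vertices on $H$. If $t_5=0$, the identity $\sum_{p\in H}(m_p-1)=12$ and Lemma 3.2 give
$$1\le\tau_H\le4,\qquad2\delta_H\le\tau_H.\tag{7}$$

If $t_5=1$, we use the **dual picture**. The 5-fold vertex $p$ becomes the line at infinity, its lines become five **marked** directions, and the other lines become a set $T$ of eight affine points. Each point of $T$ lies on at most one secant of $T$ with unmarked direction.

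By (2), these secants, together with singletons, partition $T$ into four **classes**. By Proposition 3.1(2) the sizes are $(2,2,2,2)$, $(3,2,2,1)$ or $(3,3,1,1)$. Let $j=\varepsilon_p$ be the number of classes of size 3.

The 4-fold vertices become **triples**, that is, three points on a line of marked direction. No four points of $T$ are collinear. In a marked direction $H$, the set $T$ occupies $5-\delta_H$ lines. Hence
$$(\delta_H,\tau_H)\in\{(0,0),(0,1),(1,0),(1,1),(1,2),(2,2)\},\qquad\sum_{H\ni p}(\delta_H+\tau_H)=9-j.\tag{8}$$

## 4. The inflection polynomial

Identify derivations with their coefficient vectors. Let $J$ be the Jacobian matrix of $\theta$, and put
$$\theta'=J\theta,\qquad I=\det(\theta_E,\theta,\theta').$$
The **inflection polynomial** $I$ has degree $3d$ and is unchanged when a multiple of $\theta_E$ is added to $\theta$. A line $\{\alpha=0\}$ is **invariant** if $\alpha\mid\theta(\alpha)$. Then $\alpha$ divides $\theta'(\alpha)=\theta(\theta(\alpha))$, and hence $I$.

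**Proposition 4.1.**

1. *If $I\neq0$, every set $\mathcal C$ of invariant lines with $\chi_{\mathcal C}(d)\ne0$ has $|\mathcal C|\le3d-2$. In case of equality, $I$ is a product of linear forms.*
2. *If $I=0$, adding a multiple of $\theta_E$ makes all partial derivatives of $\theta$ vanish. In particular, the characteristic is a prime dividing $d$.*

*Proof.* (1) Write $I=R\prod_{H\in\mathcal C}\alpha_H$. Locally, $R$ is the determinant of $\theta,\theta'$ in a basis $v_1,v_2$ of $E_{\mathcal C}$. The section $\theta$ of $E_{\mathcal C}(d)$ has a zero $o$. In an affine chart, write $\theta=\sum f_iv_i$ with $f_i(o)=0$. Then
$$\theta'=\sum\theta(f_i)\,v_i+\sum f_i\,\theta(v_i),$$
where $\theta$ acts on the coefficients of $v_i$. The fields $\theta(v_i)$ are tangent to $\mathcal C$, and $\theta(f_i)$ vanishes at $o$. So both sections vanish at $o$, and the curve $R=0$ is singular there. Thus $\deg R\ge2$, and $R$ factors if $\deg R=2$.

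(2) The entries of the row vector $w=\theta_E\times\theta$ are coprime, so its kernel in $S^3$ is $S\theta_E\oplus S\theta$ by Cramer's rule. The row $wJ$ annihilates $\theta_E$ and $\theta$. Hence $wJ=cw$ with $c\in S$, and replacing $\theta$ by $\theta-c\theta_E$ gives $wJ=0$.

For degree reasons, $\partial_i\theta=\gamma_i\theta_E$. Equality of mixed partials gives $\gamma_je_i-\gamma_ie_j\in S\theta_E$. This vector has a zero coordinate, so it vanishes, and all $\gamma_i$ are zero. ∎

## 5. Characteristic 2

**Proposition 5.1.** *The case $a=5$ does not occur.*

*Proof.* Here $n>3d-2=10$. By Proposition 4.1, the characteristic is 2 and we may assume that the coefficients of $\theta$ are squares.

Let $b=6$. By (4), $\delta=0$ and all multiplicities are 3 or 4, so each line has exactly one 4-fold vertex. Thus $\mathcal A$ consists of three pencils of four lines, and lines from two pencils always meet on a line of the third. The centres are not collinear by Proposition 3.1(2). Taking them as coordinate points gives 4-element sets $U_1,U_2,U_3\subset k^*$ with $U_1U_2=U_3$. The stabilizer of $U_2$ in $k^*$ then has order 4, which is impossible in characteristic 2.

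Let $b=5$. By (4) and (5), $t_4=5-\delta\ge2$. Send two 4-fold vertices to infinity. In $\mathcal B$, the $x$-component of $\theta$ has degree at most 4, is even in $y$, and vanishes on three columns. So it depends only on $x$, and likewise for $y$:
$$\theta=f(x)\partial_x+g(y)\partial_y.$$

Every map sends the roots of $f$ onto those of $g$, but has only two grid points. So $f$ and $g$ each have a fourth root, say 0, and every map sends 0 into $Y$. Two of the four maps agree at 0, so a nontrivial scaling preserves $X$. We may therefore assume that $X=Y=\mathbb F_4^*=\{1,\omega,\omega^2\}$ and that the maps are $ux+v$ with $u,v\in\mathbb F_4^*$.

Let $\xi(x),\eta(y)$ be the coordinates of the corresponding columns and rows of $\mathcal A$. Call $\lambda\in\mathbb F_4^*$ *realized* if $\xi(x)\mapsto\eta(\lambda x)$ is affine.

- Two maps with the same slope $u$ realize $u$. Indeed, they are parallel in $\mathcal A$, and each sends a different pair $\{x,x'\}$ onto $\{ux,ux'\}$. In characteristic 2 the order within a pair does not affect its difference.
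- Two maps with the same $v/u$ realize the third slope. Indeed, write them as $u(x+1)$ and $\omega u(x+1)$. In $\mathcal A$ they meet on a column and can be normalized to $y=x$ and $y=\rho x$. Then $\xi(1,\omega,\omega^2)=(0,\rho,1)$ and $\eta(u\omega^2,u,u\omega)=(\rho,\rho^2,1)$, and these are related by $t\mapsto(1+\rho)t+\rho$.
- Symmetrically, two maps with the same $v$ realize the third slope.

All three kinds of pair occur among four maps. If only one $\lambda$ were realized, each other slope would occur at most once. The last two pairs would then coincide, which is absurd.

So $\xi(X)$ has an affine symmetry of order 3, and both $\xi(X)$ and $\eta(Y)$ are affine images of $\mathbb F_4^*$. Every map contains two grid points, so $\mathcal A$ is defined over $\mathbb F_4$. This contradicts Proposition 3.1(3). ∎

## 6. Polar curves

In this section $I\neq0$. By Proposition 4.1, $a=b=6$ and $I$ is a product of linear forms.

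Let $\mathcal C$ be the set of all invariant lines, so $|\mathcal C|\le15$, and let $c_p$ count those through $p$. Two invariant lines meet in a zero of $\theta$, and each contains at most six zeros. We note two further facts.

- A line $\ell\in\mathcal C\setminus\mathcal B$ meets $\mathcal B$ in exactly five points, because $\chi_{\mathcal B\cup\ell}(5)=0$ by Proposition 4.1.
- No 13 invariant lines are defined over $\mathbb F_5$. Otherwise the determinant of $\theta_E$, $\theta$ and the Frobenius derivation, of degree 11, would vanish. Then all 31 lines over $\mathbb F_5$ would be invariant.

A line through $p$ divides the **polar** sextic $\det(p,\theta_E,\theta)$ exactly when it is invariant. Dividing out these $c_p$ lines leaves a form $\Gamma_p$ of degree $6-c_p$. A zero of $\theta$ is **$p$-free** if it lies on no invariant line through $p$. All such zeros lie on $\Gamma_p$.

**Lemma 6.1.**

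1. *If $c_p+c_q\ge8$, the line $pq$ is invariant.*
2. *If $c_p=6$, there is no $p$-free zero. If $c_p=5$, the $p$-free zeros lie on a line missing $p$. Each lies on at most two invariant lines, and each invariant line contains at most one.*
3. *If $m_p=c_p=4$, at most two $p$-free zeros $q$ have $c_q\geq 3$.*

*Proof.* On a noninvariant line $\{\alpha=0\}$ through $p$, the polar restricts to the nonzero quintic $\theta(\alpha)$ times a linear form vanishing at $p$. So this quintic vanishes to order at least $c_q-1$ at every point $q$ of the line. This gives (1). Statement (2) follows from (1) and the remarks above.

In (3), each line $pq$ meets the conic $\Gamma_p$ doubly at $q$. Take $p=(0:0:1)$ and $\Gamma_p=z^2+Lz+M$. Three such lines force $L^2=4M$. So $\Gamma_p$ is a double line or, in characteristic 2, a smooth conic whose tangents all contain $p$.

In the second case $\theta$ and $\theta'=\theta^2$ are tangent to the conic. It then divides $I$, which is impossible. In the first case $W_p$ is collinear, with $\sum(m_q-1)=9$ by (2). This needs at least ten lines of $\mathcal B$ missing $p$, and there are nine. ∎

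**Proposition 6.2.** *At most one point has $c_p\ge5$.*

*Proof.* Suppose $c_p\ge c_q\ge5$. The line $pq$ is invariant. Consider the columns, rows and maps of $\mathcal C$. If $f,g$ are the monic polynomials with root sets $X,Y$, then, scaling $\Gamma_p$ and $\Gamma_q$ suitably,
$$\theta=f(x)\Gamma_p\,\partial_x+g(y)\Gamma_q\,\partial_y.$$
If $c_p=6$, then $|\mathcal C|\ge14$ because $m_p\le5$.

**Case 1: $|X|=|Y|=5$.** There are three or four maps. Normalize one to be the identity. The maps then form the group of all $ux+v$ with $f(ux+v)=uf(x)$. Here $u^4=1$, and a nontrivial translation preserving $X$ would have order 5. So the group is cyclic of order 4, and its fixed point gives a third point with $c=6$.

The two lines of $\mathcal C\setminus\mathcal B$ must cover these three points. Hence two of the points are unjoined in $\mathcal B$, with multiplicities at least 5 and 4. This contradicts Proposition 3.1(2).

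**Case 2: $|X|=5$, $|Y|=4$.** There are at least four maps. By Lemma 6.1(2), the $i$-th sends some $X\setminus\{x_i\}$ onto $Y$, the $x_i$ are distinct, and nonparallel maps meet in grid points. The set $X$ is not an affine image of $\mathbb F_5$, since $\mathcal C$ is not defined over $\mathbb F_5$.

*No two maps are parallel.* Otherwise $X\setminus\{x_1\}$ and $X\setminus\{x_2\}$ are translates. One possibility is that the characteristic is 3 and $X=\mathbb F_3\cup\{x_1,x_1+1\}$. Then $X\setminus\{x_1\}$ contains a 3-term progression and $X\setminus\{x_3\}$ does not, although they are affinely equivalent. The other is $X=\{0,1,2,3,4\}$ with ends $x_1,x_2$, where we may take $x_3=1$. Then $\{0,2,3,4\}$ must be centrally symmetric, which forces $X=\mathbb F_5$.

*No three maps are concurrent.* Otherwise put their common point at the origin. For any two of them, either the ratio of slopes is $-1$, or $X\setminus\{0\}$ is a geometric progression with that ratio and with ends $x_i,x_j$. At most one pair has ratio $-1$. So we may assume
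$$X\setminus\{0\}=x_1\{1,r,r^2,r^3\}=x_1\{1,s,s^2,s^3\},\qquad r\ne s.$$
This forces $s=r^3$ and $r^4=1$. The three maps then send their $x_i$ to the same value. So $\Gamma_q$ passes through $q$, contrary to Lemma 6.1(2).

Four maps therefore meet in six grid points. The columns $x_1,\dots,x_4$ contain at most one each, so the fifth column, say $x=0$, contains two opposite ones. By Lemma 6.1(1), each other opposite pair lies on an invariant line, which can only be a row.

So the maps are the legs and diagonals of a trapezoid, and both pairs meet on $x=0$. This forces characteristic $\ne2$ and, after scaling, corners $(\pm1,1)$ and $(\pm t,t)$. Then $X=\{0,\pm1,\pm t\}$ and $Y=\{0,1,t,2t/(1+t)\}$. Since a leg matches the last row and a diagonal matches the row 0,
$$\frac{2t}{1+t}\in\{-1,-t\},\qquad\frac{2t}{1-t}\in\{1,-t\}.$$
Thus $t\in\{-\frac13,-3\}\cap\{\frac13,3\}$, and again $X=\mathbb F_5$.

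**Case 3: $|X|=|Y|=4$.** By Cases 1 and 2, no point has $c=6$. Each map has at least three grid points. Call it *short* if it has exactly three. By Lemma 6.1(2), short maps have distinct unmatched columns and distinct unmatched rows, and nonparallel short maps meet in grid points.

*There are four short maps.* For $|\mathcal C|=13,14,15$, formula (2) gives $\chi_{\mathcal C}(4)=4,4,5$ vertices that are $q$-free. They pair off the $8,9,10$ lines missing $q$. So every column is unmatched by some map, unless there are three short maps and two other maps meeting in a $q$-free point.

In that event, normalize the latter to $y=x$ and $y=ux$. Then $X=Y=uX$ and $0\notin X$, so $u$ has order 2 or 4 and $X=-X$. Both $\Gamma_p$ and $\Gamma_q$ vanish at the origin, so $\theta$ is invariant under $(x,y)\mapsto(-x,-y)$. The unmatched columns then come in pairs, a contradiction.

Let $\mathcal B'$ consist of the short maps and the nine invariant lines through $p$ or $q$. By (1), $\chi_{\mathcal B'}=(t-6)^2$. Each row and column is matched by exactly three short maps, so it contains at most one point where short maps meet. Hence either three of them are concurrent in a grid point, or at least two pairs are parallel. This leaves four configurations.

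*(i) Three pass through the grid point $o=(0,0)$.* Then $c_o=5$. By (2), every line of $\mathcal B'$ missing $o$ contains an $o$-free vertex. For the line at infinity, this says that the fourth map is parallel to none of the others.

Normalize it to $x+y=1$, and let it meet the $i$-th map in $(x_i,y_i)$, where $i\in\mathbb Z/3$. After renumbering, the third grid point of the $i$-th map is $(x_{i+1},y_{i-1})$. The points $(x_{i+1},y_i)$ and the point at infinity of $x+y=1$ are $o$-free, hence collinear. So $e=x_{i+1}-x_i$ is constant. Now $x_i(y_i+e)=y_i(x_i+e)$ gives $2x_i=1$ for all $i$, a contradiction.

*(ii) All four have slope 1.* Let $o$ be their point at infinity. Then $g(y)\Gamma_q-f(x)\Gamma_p=h(y-x)\Gamma_o$ with $h$ monic of degree 4. The linear part $L=\alpha x+\beta y$ of $\Gamma_o$ has $\alpha+\beta\ne0$ by Lemma 6.1(2). The coefficients of $x^2y^3$ and $x^3y^2$ add up to $2(\alpha+\beta)=0$, so the characteristic is 2.

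All three $\Gamma$'s then have linear part $L$, and $\alpha\beta\ne0$. The terms of degree 4 show that $LF$ is a fourth power, where $F$ is the cubic part of $f(x)+g(y)+h(x+y)$. Thus $F=\kappa L^3$. Its coefficients of $x^2y$ and $xy^2$ agree, so $\kappa=0$. The same terms now give $\Gamma_p=\Gamma_q$, and $\theta$ vanishes on a line, a contradiction.

*(iii) Exactly three are parallel, with slope $u$.* Normalize the fourth to $y=x$. Let it meet the $i$-th map in $(x_i,x_i)$ and leave the column $x_4$ and the row $y_4\ne x_4$ unmatched. The other three match both.

If none contains $(x_4,y_4)$, then $x\mapsto x+u(x_4-x)$ permutes $x_1,x_2,x_3$ cyclically. It is a rotation of order 3, so $x_4$ is their centroid. The same holds for $y_4$, a contradiction.

Otherwise, up to numbering, the remaining grid points of the three maps are
$$(x_4,y_4),(x_2,x_3);\qquad(x_4,x_1),(x_3,y_4);\qquad(x_4,x_2),(x_1,y_4).$$
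With $x_1=0$ and $x_2=1$ we get $x_3=u$ and $ux_4=y_4=u-1=u^2-u+1=u-u^2$. Hence $u=-1$, the characteristic is 5, and $\mathcal B'$ is defined over $\mathbb F_5$, a contradiction.

*(iv) They form a parallelogram with corners $(x_i,y_i)$, $i\in\mathbb Z/4$.* The third grid points of the sides use every row and column once. So, for a suitable orientation, the side from corner $i$ to corner $i+1$ contains $(x_{i+2},y_{i+3})$. Every arrangement with these incidences can be normalized to
$$(x_i)=(0,1,1+\alpha,\alpha),\qquad(y_i)=(0,1,2+\alpha,1+\alpha),\qquad\alpha^2+\alpha=1.$$
Shifting $i$ by one replaces $\alpha$ by the other root $-1/\alpha$. All such arrangements are therefore projectively equivalent.

Only (iv) remains. Its diagonals are invariant by Lemma 6.1(1). So $p,q$ and the corners are six points with $c=5$, no three collinear. As $|\mathcal C\setminus\mathcal B|\le2$, two of them are 5-fold vertices of $\mathcal B$. Repeat the argument with these as $p,q$. Lemma 3.4 gives $\mathcal B'=\mathcal B$. Thus $\mathcal A$ and $\mathcal B$ are projectively equivalent, which is absurd. ∎

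**Proposition 6.3.** *The case $I\ne0$ does not occur.*

*Proof.* By Proposition 6.2 and Lemma 6.1(1), $t_5\le1$ and any two vertices of multiplicity at least 4 are joined in $\mathcal B$.

Every 4-fold vertex $q$ has $\varepsilon_q\le2$. For $c_q=4$, this follows from (6) and Lemma 6.1(3). For $c_q\ge5$, the 3-fold vertices in $W_q$ lie on lines of $\mathcal C\setminus\mathcal B$ through $q$. Such a line contributes 5 to the sum $\sum_{r\in W_q}(m_r-1)=9$. So there is only one, and it contains at most two 3-fold vertices.

**Case $t_5=0$.** Put $t=t_4$. By (7), $12-t=\delta\le\sum\binom{\tau_H}2=\binom t2$, so $t\ge5$.

Suppose all $\tau_H\le3$. Then $(12-t)(t-3)\le\sum\varepsilon_q\le2t$, so $t\ge9$. The four lines through a 4-fold vertex contain all the others. Hence $t=9$ and every $\tau_H$ is 3, contrary to $\sum\tau_H=36$.

Suppose $\tau_H=4$, so $\delta_H=2$. Any other line $H'$ with $\delta_{H'}>0$ contains all 4-fold vertices off $H$, and hence also one on $H$. If there is no such line, then $t=10$, although a 4-fold vertex off $H$ is joined to at most eight others. If $t=5$, there are at most four such lines, and $\delta\le6<7$. If $t\ge6$ and $H'$ exists, it is unique. Then $t\le7$ and $\delta\le4$, contrary to $t+\delta=12$.

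**Case $t_5=1$.** Use the dual picture at the 5-fold vertex $p$, and put $s=\sum_{H\ni p}\delta_H$. Disjoint triples are parallel. By (8), $s+t_4=9-j$ and $t_4\le5+s$.

First let $c_p=6$, with sixth line $\ell$. Formula (6) also holds for a 4-fold vertex of $\mathcal B\cup\ell$, since $\chi_{\mathcal B\cup\ell}(3)=10$. As $\ell$ has five vertices, Lemma 6.1 shows that a direction containing a triple has $1+s-\delta_H\le2$. For $s\ge2$, (8) then gives $s+t_4\le6$, which is too small. So $s=1$, $t_4=6$ and $j=2$.

Now $T$ has eight 3-point secants, three through each point. Each is disjoint from exactly one other, so the triples form three disjoint pairs. But $s=1$ allows only one parallel pair.

Next let $c_p=5$. Then $j=0$ by Lemma 6.1(2), and a direction containing a triple has $s-\delta_H\le2$. By (8), $s\in\{2,3\}$. Each point of $T$ has six marked neighbours in five directions. So its *degree*, the number of triples through it, is 1, 2 or 3.

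If $s=2$, there are seven triples and two parallel pairs, hence 19 intersecting pairs. The degrees are then $3,3,3,3,3,3,2,1$. The triple through the last point is disjoint from two others, which is impossible.

If $s=3$, three directions have type $(1,2)$ and two have type $(0,0)$. Each of the six triples meets four others. So two points $P,P'$ have degree 3, the other six have degree 2, and each triple contains exactly one of $P,P'$. Hence $x\mapsto P+P'-x$ preserves $T$.

Among the other six points, the nine pairs lying on no triple form the edge graph of a triangular prism. This involution exchanges its two triangles. The two directions of type $(0,0)$ and the unmarked secants partition the edges into three perfect matchings, so each matching contains two corresponding triangle edges. Thus two unmarked secants are parallel. This means that two $p$-free zeros are collinear with $p$, contrary to Lemma 6.1(2). ∎

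## 7. Characteristic 5

Now let $a=6$ and $I=0$. The characteristic is 5, and we may assume that the coefficients of $\theta$ are fifth powers of linear forms. Normalize four lines of $\mathcal B$ to $x,y,z,x+y+z$. Then $\theta$ is a multiple of $x^5\partial_x+y^5\partial_y+z^5\partial_z$, so every line of $\mathcal B$ is **rational**, that is, defined over $\mathbb F_5$.

Exactly $\chi(5)=n-12$ rational points are **uncovered** by $\mathcal B$. As before, $\xi(x)$ and $\eta(y)$ denote coordinates in $\mathcal A$.

**Lemma 7.1.** *In no coordinates are ten lines of $\mathcal A$ rational.*

*Proof.* By Proposition 3.1(3), some line of $\mathcal A$ is irrational. It has at most one rational point, and that point lies on at most four of the ten lines. So the line would have at least seven vertices. ∎

Every 3-subset of $\mathbb F_5$ is a progression with **step** $\pm1$ or $\pm2$. Suppose $X=\{0,\pm1\}$, $\xi(0)=\eta(0)=0$, and $\xi(x)+\eta(y)$ depends only on $x+y$. For $Y=\{0,\pm2\}$, the sums $2,-2,-1,1$ give, in turn,
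$$\begin{gathered}\xi(-1)+\eta(-2)=\eta(2),\qquad\xi(1)+\eta(2)=\eta(-2),\\ \xi(1)+\eta(-2)=\xi(-1),\qquad\xi(-1)+\eta(2)=\xi(1).\end{gathered}\tag{9}$$
In any abelian group these imply $5\xi(1)=0$. Over $k$, any three are linearly independent. For $Y=\{0,\pm1\}$, the sums $1,-1,0$ give
$$\xi(1)=\eta(1),\qquad\xi(-1)=\eta(-1),\qquad\xi(1)+\eta(-1)=\xi(-1)+\eta(1)=0.\tag{10}$$

### 7.1. Vertices on a line outside $\mathcal B$

**Lemma 7.2.** *No line outside $\mathcal B$ contains vertices $p,q,o$ of $\mathcal B$ with multiplicities at least $4,4,3$.*

*Proof.* Choose coordinates with $X,Y\supseteq\mathbb F_5^*$ in which the maps through $o$ are $x+v$ for $v\in V$. In $\mathcal A$, the point $o$ is off $pq$ by Proposition 3.1(2), and we make it the origin. For $v,v'\in V$, the ratio $\xi(x+v-v')/\xi(x)$ is then the same for all $x$ with $x$, $x+v$, $x+v-v'$ nonzero.

Up to scaling, $V\supseteq\{1,2,3\}$, $V\supseteq\{0,1,2\}$ or $V=\{0,\pm1\}$. If $m_p$ or $m_q$ is 5, a translation puts us in the first case. In all cases we may normalize $\xi(1,2,3,4)=(1,r,r^2,r^3)$. The first two cases also give $\xi(3)/\xi(1)=\xi(1)/\xi(4)$. Then $r^5=1$, so $r=1$, which is absurd.

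In the third case we may take $\eta=\xi$. There is a further map $ux+v$ with $u\ne1$. By Lemma 7.1, it suffices to show $r\in\mathbb F_5$.

If $v=0$, this map or its square reverses $(1,r,r^2,r^3)$. So $1+r^3=r+r^2$ and $r=\pm1$.

If $v\ne0$, put $w=-v/u$. The map sends $(2w,3w,4w)$ to $(4v,3v,2v)$. Up to exchanging and negating the coordinates, $(w,v)$ is $(1,1)$, $(1,2)$, $(2,2)$ or $(1,3)$. In the first three cases, comparing ratios of differences gives, respectively,
$$r^2=1,\qquad(r-1)(r-3)=0,\qquad r^2(r-1)(r-2)=0.$$
In the last case the map sends $r\mapsto r$ and $r^2\mapsto r^3$, and it meets the map $x-1$ on the column 1. So $1+r-r^2=1/r$, and $r=\pm1$. ∎

**Proposition 7.3.** *The case $n=14$ does not occur.*

*Proof.* Send the line through the two uncovered points to infinity. Its other four rational points have multiplicities adding up to 14. By Lemma 7.2 and Proposition 3.1(2), these are $5,3,3,3$. So we may assume that $\mathcal B$ consists of the five columns through a point $p$ and the lines $y=hx+c$, where $h\in\{0,\pm1\}$, $c\in C_h$ and $|C_h|=3$. Let $o_h$ be the vertex of slope $h$.

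In $\mathcal A$, the point $p$ is not collinear with two of the $o_h$. For $h=\pm1$, take $p,o_0,o_h$ as coordinate points. The coordinate in $k^*$ of the column $h(c-c')$ is then the product of those of the lines $c\in C_0$ and $c'\in C_h$.

Since $k^*$ has no 5-torsion, (9) shows that all $C_h$ have the same step $e$. By (10), the five columns form a geometric progression. So a projectivity of the pencil at $p$ fixes $po_0$ and $po_h$ and induces $x\mapsto x+e$ on four columns. The projectivities for $h=\pm1$ agree on three columns, hence coincide. This gives a nontrivial projectivity with three fixed points, a contradiction. ∎

From now on $n=13$.

### 7.2. Vertices on a line of $\mathcal B$

**Lemma 7.4.** *No line of $\mathcal B$ contains three vertices of multiplicity at least 4.*

*Proof.* Send such a line to infinity, and write the three pencils as $x\in X$, $y\in Y$ and $x+y\in Z$. Use the same three directions in $\mathcal A$. We show that the pencils of $\mathcal A$ are rational, contrary to Lemma 7.1.

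After permuting the pencils, one of two cases holds. In the first, $|Z|=4$, $X\supseteq\{0,\pm1\}$ and $Y\supseteq\{0,\pm2\}$. Then three of the equations (9) hold, so eleven lines of $\mathcal A$ agree with those of $\mathcal B$ after scaling.

In the second, $X=Y=\{0,\pm1\}$. If $Z$ contains 0 and one of $\pm1$, then (10) gives the claim. Up to sign, there remain $Z=\{0,\pm2\}$, $Z\supseteq\{\pm1,-2\}$ with $0\notin Z$, and $Z=\{1,\pm2\}$.

All but one of the rational points missed by the pencils lie on a further line of $\mathcal B$, of slope $1$, $2$ or $-2$. Normalize $\xi(-1,0,1)=(-s,0,1)$.

- For $Z=\{0,\pm2\}$ we have $\eta(-1,0,1)=(-1,0,s)$, and the missed points are $\pm(2,2)$. By symmetry the further line contains $(2,2)$ and has slope 1 or 2. These are the first two rows of the table.
- For $Z\supseteq\{\pm1,-2\}$ we have $\eta=\xi$, and the missed points are $\pm(2,-2)$. By symmetry the further line contains $(2,-2)$. These are the last three rows.

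| slope | points on the line in $\mathcal B$ | the same points in $\mathcal A$ | collinearity |
|---|---|---|---|
| $1$ | $(-1,-1),(0,0),(1,1)$ | $(-s,-1),(0,0),(1,s)$ | $s^2=1$ |
| $2$ | $(-1,1),(1,0),(0,-2)$ | $(-s,s),(1,0),(0,-s-1)$ | $(s-1)^2=0$ |
| $1$ | $(-1,0),(0,1),(1,2)$ | $(-s,0),(0,1),(1,-2s-1)$ | $(s-1)(s-3)=0$ |
| $2$ | $(0,-1),(1,1),(-2,0)$ | $(0,-s),(1,1),(-2s,0)$ | $s(s-1)=0$ |
| $-2$ | $(1,0),(-1,-1),(-2,1)$ | $(1,0),(-s,-s),(-s-1,1)$ | $(s-1)^2=0$ |

In every row $s\in\mathbb F_5$.

For $Z=\{1,\pm2\}$, change coordinates so that the pencils are $x,y,z\in\{0,1,2\}$ with $x+y+z=1$. In $\mathcal A$ the values are $\{0,1,\alpha\}$, $\{0,1,\beta\}$, $\{0,1,\gamma\}$ with $\alpha+\beta+\gamma=1$. The missed points are the three permutations of $(4,4,3)$, and two of them are covered.

The line $x=y$ through $(4,4,3)$ gives $\alpha=\beta$. Up to exchanging $x$ and $y$, any other further line through this point contains $(0,2,4)$, $(1,0,0)$, $(2,3,1)$ and $(3,1,2)$. This gives $\alpha\beta=\alpha+\beta$ and $\beta(1+\gamma)=1$, whence $(\beta-2)(\beta^2-2)=0$. So either $\alpha=\beta=\gamma=2$, or $\beta^2=2$, $\alpha=\beta+2$ and $\gamma=3\beta-1$.

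In the latter case the three values have distinct traces, and trace $-2$ singles out the coordinate in which the covered point has the entry 3. No second point could then be covered. Hence each covered point makes a different pair of $\alpha,\beta,\gamma$ equal, and all three equal 2. ∎

### 7.3. Vertices of multiplicity 5

**Lemma 7.5.** *We have $t_5\le1$.*

*Proof.* Otherwise send two 5-fold vertices to infinity, with $X=Y=\mathbb F_5^*$. The uncovered point is the origin. So each of the four maps is $ux+v$ with $v\ne0$, with unmatched row $v$ and unmatched column $w=-v/u$.

The product of all elements of $\mathbb F_5^*$ is $-1$, so $u,v,w$ cannot each take four values. Up to symmetry, two of the maps form one of the pairs below. Their incidences determine $\xi$ and $\eta$ up to one parameter $t$.

| | pair | $\xi(1,2,3,4)$ | $\eta(1,2,3,4)$ |
|---|---|---|---|
| A | $1-x,\ 1+x$ | $(-t,1,-1,t)$ | $(0,t,-1,1)$ |
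| B | $x+1,\ x+2$ | $(0,1,2,t)$ | $(t+1,0,1,2)$ |
| C | $x+1,\ x-1$ | $(0,t,1,t+1)$ | $(t-1,0,t,1)$ |
| D | $1-x,\ 1+2x$ | $(t^3,1,t^2,t)$ | $(0,t,t^2,1)$ |

It suffices to show $t\in\mathbb F_5$. A third map identifies $\xi(X\setminus w)$ affinely with $\eta(Y\setminus v)$. In cases A–C this is an equation of degree at most 2 in $t$, with a rational root coming from $\mathcal B$. So $t$ is rational unless the equation is trivial.

If it is trivial, the two triples acquire a repeated entry at the same values of $t$. These values are:

| | for $w=1,2,3,4$ | for $v=1,2,3,4$ |
|---|---|---|
| A | $\{\pm1\},\{0,\pm1\},\{0,\pm1\},\{\pm1\}$ | $\{\pm1\},\emptyset,\{0,1\},\{0,-1\}$ |
| B | $\{1,2\},\{0,2\},\{0,1\},\emptyset$ | $\emptyset,\{0,1\},\{\pm1\},\{0,-1\}$ |
| C | $\{0,1\},\{0,-1\},\{0,-1\},\{0,1\}$ | $\{0,1\},\{1,2\},\{1,2\},\{0,1\}$ |

In A and B the sets agree only for the two given maps. In C they also agree for $-x\pm1$, and either of these maps creates a pair of type A.

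In case D we may now assume that all slopes are distinct, so some map is $x+v$. For $v=1,2,3,4$ it gives $t^2+1=0$, $2t+1=0$, $t^2+1=0$ and $(t-2)^2=0$, respectively. All roots are rational. ∎

**Lemma 7.6.** *We have $t_5=0$.*

*Proof.* Otherwise use the dual picture. By Lemma 7.4, each direction contains at most one triple. Call the direction of a triple *good* if a parallel secant of $T$ meets the class that the triple misses.

There are at least two good directions. For $j\le1$, (8) gives at least $4-j$ directions of type $(1,1)$. Their lines contain $3,2,2,1$ points, so such a direction is good unless a singleton class is alone on its line. A singleton has seven marked neighbours, so it is alone in at most one direction.

For $j=2$, let the two singletons be alone in $s_1$ and $s_2$ directions. They lie on $2+s_1$ and $2+s_2$ triples. So at least $2+s_1+s_2$ triples contain exactly one of them, and at most $s_1+s_2$ of these are not good.

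A good direction $c$ yields a quadrangle $K\subset T$ that meets all four classes and has two sides of direction $c$. All six lines joining its corners are marked. Every other point of $T$ is joined by marked lines to three corners. Consequently, if the five marked directions of $\mathcal A$ can be made rational, so can $K$ and then all of $T$. This is impossible.

If $K$ is not a parallelogram, its affine reflection permutes the marked directions and fixes only $c$ among them. In $\mathcal B$, label the unmarked rational direction $\infty$. The permutation is then $z\mapsto2c-z$. Two good directions of this kind give a projectivity permuting the marked directions of $\mathcal A$ cyclically. In characteristic 5 it is conjugate to a translation, so the five directions can be made rational.

We may therefore take $K$ to be the unit square in both $\mathcal A$ and $\mathcal B$. Four marked directions are $0,\infty,\pm1$, and the fifth, $t$, is irrational in $\mathcal A$. The set $T$ lies on at most five lines of direction $t$, so at least three of its points are irrational.

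Each of these three points is the intersection of a line through two corners with the line of direction $t$ through a third corner. The former lines are distinct triples, so no two are parallel. One of the three points lies in a different class from the other two. It is joined to one of them in a rational direction, since otherwise all three would be collinear with a corner.

Project these two points along that direction. Each image is either constant in $t$, or a Möbius function over $\mathbb F_5$ whose pole is the direction of the point's triple. They are not both constant, and the poles differ. Equating them gives a nontrivial equation of degree at most 2, with a rational root coming from $\mathcal B$. So $t$ is rational, a contradiction. ∎

### 7.4. The last configuration

**Proposition 7.7.** *The case $n=13$ does not occur.*

*Proof.* By (7) and Lemmas 7.4 and 7.6, $\tau_H\in\{1,2\}$. Hence $t_4\le6$ and $\delta\ge6$. Call a rational point *simple* if it lies on exactly one line $H$ of $\mathcal B$. There are $\delta$ of them, and by (7) each has $\delta_H=1$ and $\tau_H=2$.

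Let $o$ be the uncovered point. A line through $o$ with two simple points would contain vertices of multiplicities $4,4,3$, contrary to Lemma 7.2. So $\delta=t_4=6$, and each rational line through $o$ has one simple point.

There are $6\cdot4=24$ pairs of a simple point and a 4-fold vertex that span a line outside $\mathcal B$. Each 4-fold vertex lies on two rational lines outside $\mathcal B$. One contains $o$ and has one simple point. The other has at most three, since its multiplicities add up to 13. By the count it has exactly three.

Twelve rational lines outside $\mathcal B$ miss $o$. Their numbers $i$ of simple points satisfy $\sum i=24$ and $\sum i(i-1)=30$. So $\sum(i-2)=0$ and $\sum(i-2)^2=6$, and at most three of them have $i=3$.

No three 4-fold vertices are collinear, by Lemmas 7.2 and 7.4. So they lie in pairs on three such lines. Another $24-13=11$ pairs are joined in $\mathcal B$. Thus at most one of the 15 pairs is collinear with $o$.

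Replacing a suitable 4-fold vertex by $o$ therefore gives a second set of six rational points with no three collinear. By Segre's theorem [Seg55], for odd $N$, any $N+1$ points of $\mathbb P^2(\mathbb F_N)$ with no three collinear are the rational points of a smooth conic. We obtain two distinct smooth conics with five common points, which is impossible. ∎

## 8. Proof of Theorem 1.2

*Proof.* By Corollary 3.3, a counterexample has one of four pairs of exponents. The table lists the statement that excludes each case.

| $n$ | $(a,b)$ | $I\ne0$ | $I=0$ |
|---|---|---|---|
| 11 | $(5,5)$ | Proposition 4.1 | Proposition 5.1 |
| 12 | $(5,6)$ | Proposition 4.1 | Proposition 5.1 |
| 13 | $(6,6)$ | Proposition 6.3 | Proposition 7.7 |
| 14 | $(6,7)$ | Proposition 4.1 | Proposition 7.3 |

So no counterexample exists. ∎

## 9. Arrangements with more than 14 lines

Propositions 3.1 and 4.1 hold for any number of lines. Section 7 depends on the small size, because a quadratic with one rational root has only rational roots. In Tsujie's counterexample the parameter satisfies a cubic. Its root in $\mathbb F_{11}$ gives a nonfree arrangement, and its other roots, in $\mathbb F_{121}$, give free ones.

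## References

- [Abe14] T. Abe, *Roots of characteristic polynomials and intersection points of line arrangements*, J. Singul. 8 (2014).
- [AS26a] C. Anghel, R. Stan, *The generic splitting type of the logarithmic bundle of an arrangement of at most sixteen lines is combinatorial*, arXiv:2610.31556.
- [AS26b] C. Anghel, R. Stan, *The generic splitting type and Terao's conjecture for arrangements of at most twenty lines*, arXiv:2612.47159.
- [BBJKL] M. Barakat, R. Behrends, C. Jefferson, L. Kühne, M. Leuner, *On the generation of rank 3 simple matroids with an application to Terao's freeness conjecture*, SIAM J. Discrete Math. 35 (2021).
- [BK23] M. Barakat, L. Kühne, *Computing the nonfree locus of the moduli space of arrangements and Terao's freeness conjecture*, Math. Comp. 92 (2023), 1431–1452.
- [DIM19] A. Dimca, D. Ibadula, A. Măcinic, *Freeness for 13 lines arrangements is combinatorial*, Discrete Math. 342 (2019), 2445–2453.
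- [FV14] D. Faenzi, J. Vallès, *Logarithmic bundles and line arrangements, an approach via the standard construction*, J. London Math. Soc. 90 (2014).
- [MSS26] F. Monteiro, H. N. Sá Earp, T. S. R. Silva, *Foliations, free cores, and Terao's conjecture for seventeen lines*, arXiv:2611.14689.
- [Per01] J. V. Pereira, *Vector fields, invariant varieties and linear systems*, Ann. Inst. Fourier 51 (2001).
- [Sch03] H. Schenck, *Elementary modifications and line configurations in $\mathbb P^2$*, Comment. Math. Helv. 78 (2003).
- [Seg55] B. Segre, *Ovals in a finite projective plane*, Canad. J. Math. 7 (1955).
- [Tsu26] S. Tsujie, *A counterexample to Terao's conjecture for free hyperplane arrangements over $\mathbb F_{121}$*, arXiv:2611.35004.
- [WY07] M. Wakefield, S. Yuzvinsky, *Derivations of an effective divisor on the complex projective line*, Trans. Amer. Math. Soc. 359 (2007).
- [Zie89] G. M. Ziegler, *Multiarrangements of hyperplanes and their freeness*, Contemp. Math. 90 (1989).
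- [Zie90] G. M. Ziegler, *Matroid representations and free arrangements*, Trans. Amer. Math. Soc. 320 (1990), 525–541.
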